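\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of uniformity of hitting times]{A short proof of uniformity of hitting times\\ for the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the supercritical contact process on $\mathbb{Z}^d$, started from the origin and conditioned to survive, and let $t(x)$ be the time of the first infection of $x$. Heydenreich, Hirsch and Valesin (ALEA, 2018) proved two theorems on these times. For large $|x|$, consecutive sites of the ray $\{kx\}_{k\ge0}$ are infected in their natural order with a probability that is close to one on average, and the ratios $(t(x)-t(y))/|x-y|$ are bounded in every $L^p$. We give a short proof of both. It needs no essential hitting times and no restart or renewal construction. These are replaced by one union bound over integer times, which an elementary occupation-time estimate makes uniform in space.
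\end{abstract}

\maketitle

\section{Introduction}

\subsection{The contact process}
We construct the contact process on $\Zd$, $d\ge1$, with infection rate $\lambda>0$ from independent Poisson processes: recovery marks at rate $1$ on each site, and arrows at rate $\lambda$ on each ordered pair of nearest neighbors. An \emph{infection path} is a right-continuous path in $\Zd$ that runs forward in time, jumps only along arrows and meets no recovery mark. We write $(x,r)\rightsquigarrow(y,s)$ if some infection path is at $x$ at time $r$ and at $y$ at time $s\ge r$. The process started from the origin $o$ and its extinction time are
\[
\xi_s=\{x\in\Zd:\,(o,0)\rightsquigarrow(x,s)\},
\qquad
\tau=\inf\{s\ge0:\,\xi_s=\varnothing\}.
\]
The \emph{hitting time} of a site $x$ is
\[
t(x)=\inf\{s\ge0:\,x\in\xi_s\}\in[0,\infty].
\]
Background on the model can be found in \cite[Part I]{Ligge99}.

\subsection{The supercritical process conditioned to survive}
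\label{inputSec}
From now on $\lambda$ is a fixed rate above the critical value $\lambda_c$, so that $\rho=\P(\tau=\infty)>0$. We set $\oP=\P(\,\cdot\mid\tau=\infty)$, with expectation $\oE$, and write $|\cdot|$ for the $1$-norm. The letters $C$ and $c$ stand for positive finite constants that depend only on $d$ and $\lambda$ and may change from one occurrence to the next.

We use four classical facts, which go back to Durrett and Griffeath \cite{DurreGriff82} for large $\lambda$, and to Bezuidenhout and Grimmett \cite{BezuiGrimm90} and Durrett \cite{Durre91} for all $\lambda>\lambda_c$. The first three say that late extinction is unlikely and that growth is at most and at least linear. There is a constant $M\ge1$, fixed throughout, such that for all $x\in\Zd$ and $s\ge0$,
\begin{align}
\P(s<\tau<\infty)&\le Ce^{-cs},\label{eqDeath}\\
\P\big(t(x)\le |x|/M\big)&\le Ce^{-c|x|},\label{eqAtMost}\\
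\oP\big(t(x)>M|x|+s\big)&\le Ce^{-cs}.\label{eqAtLeast}
\end{align}
These estimates are collected in \cite[Proposition 5]{GaretMarch12}. (There, \eqref{eqAtMost} appears as a bound $Ce^{-cs}$ on the probability of leaving a box $[-M_0s,M_0s]^d$ by time $s$; take $s=|x|/M$ with $M>dM_0$.) The fourth fact is the \emph{shape theorem}, see also \cite[Theorem 3]{GaretMarch12}: there is a norm $\mu$ on $\Rd$ such that
\begin{equation}\label{eqShape}
\lim_{|x|\to\infty}\frac{t(x)}{\mu(x)}=1\qquad\oP\text{-almost surely.}
\end{equation}

\subsection{Results}
The shape theorem determines $t(y)$ only up to an error $o(|y|)$, so it does not compare the hitting times of two remote sites at a fixed distance from each other. The following two theorems of Heydenreich, Hirsch and Valesin \cite{HHV18} make such a comparison. Our aim is to prove them more simply.

\begin{theorem}[Uniformity of hitting times]\label{mainThm}
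For every $d\ge1$ and $\lambda>\lambda_c$,
\[
\lim_{|x|\to\infty}\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\oP\big(t((k-1)x)\le t(kx)\big)=1
\]
and
\[
\lim_{|x|\to\infty}\liminf_{n\to\infty}\frac1n\#\big\{1\le k\le n:\,\oE[t((k-1)x)]\le\oE[t(kx)]\big\}=1.
\]
\end{theorem}

The second theorem is stated in \cite{HHV18} as a bound on moments. Our argument gives exponential tails at no extra cost.

\begin{theorem}[Tightness]\label{thmTightness}
For all distinct $x,y\in\Zd$ and all $u\ge0$,
\[
\oP\big(|t(x)-t(y)|>u|x-y|\big)\le Ce^{-cu}.
\]
Consequently, the ratios $(t(x)-t(y))/|x-y|$ form a tight family under $\oP$, and for every $p>0$,
\[
\sup_{x\ne y}\frac{\oE\big[|t(x)-t(y)|^p\big]}{|x-y|^p}<\infty.
\]
\end{theorem}

\subsection{Outline of proof and the main estimate}
Both theorems follow from upper bounds on $t(y+x)-t(y)$ that do not depend on $y$. The obstacle is that the infection issued from $(y,t(y))$ may die before it reaches $y+x$. We therefore go back about $\ell$ units of time along a path that first infects $y$. The infection issued from this earlier point has already lived for a time close to $\ell$, so in view of \eqref{eqDeath} it should survive and then reach $y+x$ at the usual speed.

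The earlier point is chosen with knowledge of the future, so we take a union bound over its position $z$ and its time $m$, which we arrange to be an integer. The number of relevant times grows with $|y|$. However, $(z,m)$ can only be chosen if $z$ is infected at time $m$ \emph{and $y$ has not been hit before time $m$}. The expected number of such $m$ is at most $C(1+|y-z|)$, wherever $y$ is. This observation leads to the following estimate, whose right-hand side does not involve $y$.

\begin{proposition}\label{mainProp}
For all $x,y\in\Zd$ and all real $L\ge0$ and $\ell\ge1$,
\[
\oP\big(t(y+x)-t(y)>L\big)\le Ce^{-c\ell}+C\ell\sum_{|w|\le M\ell}\oP\big(t(x+w)>L\big).
\]
\end{proposition}

Inserting \eqref{eqAtLeast} gives Theorem~\ref{thmTightness}. Inserting \eqref{eqShape} shows that, for large $|x|$, the increments of $t$ along the ray $\{kx\}_{k\ge0}$ are rarely much larger than $\mu(x)$. Their average tends to $\mu(x)$, so few of them can be negative. This gives Theorem~\ref{mainThm}.

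\subsection{Discussion of earlier work}

\subsubsection{The original proof}
The only earlier proof of the two theorems that we know of is the one in \cite{HHV18}. It works with the \emph{essential hitting time} $\sigma(y)$ of Garet and Marchand \cite{GaretMarch12}, a recursively constructed time at which $y$ carries an infection that survives. It uses the renewal property of $\sigma(y)$ \cite[Lemma 8]{GaretMarch12} and the exponential moment bound \cite[Theorem 15]{GaretMarch14}, the latter extended to general initial configurations. Its main step follows the infection through a family of concentric shells around $y$, with a pair of stopping times for each shell, and yields a stretched exponential tail for $\sigma(y)-t(y)$ uniformly in $y$.

We use none of these ingredients, and we make no statement about $\sigma(y)$. Our only inputs are \eqref{eqDeath}--\eqref{eqShape}, on which the original proof also rests, and we apply the Markov property only at deterministic times.

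\subsubsection{Surviving points on the infection path}
The idea of searching for a surviving point on the path to $(y,t(y))$, and of excluding bad points by a union bound, is due to Garet and Marchand \cite[Proposition 17]{GaretMarch12}. Their union bound covers a space-time box of height of order $|y|$, which produces an error of order $\log|y|$. A dependence on $y$ also remains in later versions of that argument for other models \cite{Desha14,ReitmSeile25}. Our contribution is to remove it by weighting the union bound with the occupation-time estimate of Lemma~\ref{occLem}. The proof of that lemma adapts the standard way of bounding the Green function of a Markov chain killed on hitting a set.

\subsubsection{Averaging along a ray}
The last step, in which a telescoping sum is compared with the shape theorem, follows \cite{HHV18}. It originates in the work on coexistence in first-passage percolation \cite{HaggsPeman98,GaretMarch05,Hoffm05}. As in \cite{HHV18}, it controls most indices $k$, and it leaves open whether the average in Theorem~\ref{mainThm} can be dropped.

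\subsection{Organization of the paper}
Section~\ref{propSec} contains the proof of Proposition~\ref{mainProp}. The two theorems are deduced from it in Section~\ref{thmSec}.

\section{Proof of Proposition~\ref{mainProp}}
\label{propSec}

Fix $y\in\Zd$. For $z\in\Zd$ and an integer $m\ge0$, let
\[
A_{z,m}=\{z\in\xi_m,\ t(y)\ge m\}.
\]
For an event $E$ defined in terms of the process $\xi$, let $E^{z,m}$ be the event that $E$ occurs for the shifted process $s\mapsto\{v\in\Zd:\,(z,m)\rightsquigarrow(z+v,m+s)\}$, $s\ge0$. The shifted process has the law of $\xi$ and depends only on the Poisson processes after time $m$, while $A_{z,m}$ depends only on those up to time $m$. Hence
\begin{equation}\label{eqIndep}
\P\big(A_{z,m}\cap E^{z,m}\big)=\P(A_{z,m})\,\P(E).
\end{equation}

We apply this identity twice. The first application bounds the time for which $z$ is infected before $y$ is hit.

\begin{lemma}\label{occLem}
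For all $y,z\in\Zd$,
\[
\sum_{m\ge0}\P(A_{z,m})\le C(1+|y-z|).
\]
\end{lemma}

\begin{proof}
By \eqref{eqAtLeast}, there is a constant $s_0=s_0(d,\lambda)$ such that, with $r=M|y-z|+s_0$, the event $E=\{t(y-z)\le r\}$ satisfies $\P(E)\ge\rho/2$. On $A_{z,m}\cap E^{z,m}$ we have $m\le t(y)\le m+r$, and in each realization these inequalities hold for at most $r+1$ integers $m$. Thus, by \eqref{eqIndep},
\[
\frac\rho2\sum_{m\ge0}\P(A_{z,m})\le\sum_{m\ge0}\P\big(m\le t(y)\le m+r\big)\le r+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainProp}]
For $w\in\Zd$, define
\[
E_w=\big\{t(w)\le\ell,\ \ \tau>\ell-1,\ \ t(x+w)>L\big\}.
\]
Suppose that $\tau=\infty$ and $t(y+x)>t(y)+L$; by \eqref{eqAtLeast}, all hitting times are almost surely finite on $\{\tau=\infty\}$. Put $m=\max\{0,\lceil t(y)-\ell\rceil\}$. Since $\ell\ge1$,
\[
m\le t(y)\le m+\ell.
\]
Choose an infection path from $(o,0)$ to $(y,t(y))$, and let $z$ be its position at time $m$. Then $A_{z,m}$ occurs. So does $E_{y-z}^{z,m}$, because the infection issued from $(z,m)$ has the following three properties.
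\begin{enumerate}
\item It reaches $y$ within time $t(y)-m\le\ell$.
\item It lives for longer than $\ell-1$. Indeed, if $m\ge1$, it is still alive after time $t(y)-m>\ell-1$. If $m=0$, it is the original infection, which survives.
\item It does not reach $y+x$ within time $L$. Otherwise $z\in\xi_m$ would give $t(y+x)\le m+L\le t(y)+L$.
\end{enumerate}
A union bound over $(z,m)$, followed by \eqref{eqIndep} and Lemma~\ref{occLem}, now gives
\begin{equation}\label{eqUnion}
\rho\,\oP\big(t(y+x)-t(y)>L\big)
\le\sum_{z\in\Zd}\sum_{m\ge0}\P(A_{z,m})\,\P(E_{y-z})
\le C\sum_{w\in\Zd}(1+|w|)\,\P(E_w).
\end{equation}

If $|w|>M\ell$, then $\P(E_w)\le\P(t(w)\le|w|/M)\le Ce^{-c|w|}$ by \eqref{eqAtMost}. These terms contribute at most $Ce^{-c\ell}$ to the right-hand side of \eqref{eqUnion}. For each of the at most $C\ell^d$ remaining terms we have $1+|w|\le C\ell$ and, by \eqref{eqDeath},
\[
\P(E_w)\le\P(\ell-1<\tau<\infty)+\P\big(\tau=\infty,\ t(x+w)>L\big)
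\le Ce^{-c\ell}+\oP\big(t(x+w)>L\big).
\]
Summing, and absorbing the factor $\ell^{d+1}$ in front of $e^{-c\ell}$ by decreasing $c$, we obtain the proposition.
\end{proof}

\section{Proof of Theorems~\ref{mainThm} and~\ref{thmTightness}}
\label{thmSec}

\subsection{Proof of Theorem~\ref{mainThm}}
We measure increments in units of $\mu(x)$. For $x\ne o$ and $u\ge0$, let
\[
f_x(u)=\sup_{y\in\Zd}\oP\big(t(y+x)-t(y)>u\mu(x)\big).
\]
Two choices of $\ell$ in Proposition~\ref{mainProp} give the two properties of $f_x$ that we need.

\begin{lemma}\label{tailLem}
The following hold.
\begin{enumerate}
\item[(a)] For every $u>1$, we have $f_x(u)\to0$ as $|x|\to\infty$.
\item[(b)] For all $x\ne o$ and $u\ge0$, we have $f_x(u)\le Ce^{-cu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we apply Proposition~\ref{mainProp} with $L=u\mu(x)$.

(a) Fix $\ell\ge1$. For each $w$ we have $\mu(x+w)/\mu(x)\to1$ as $|x|\to\infty$, so $\oP(t(x+w)>L)\to0$ by \eqref{eqShape}. The sum in the proposition has finitely many terms, whence $\limsup_{|x|\to\infty}f_x(u)\le Ce^{-c\ell}$. Now let $\ell\to\infty$.

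(b) Choose $a>0$ with $\mu(\cdot)\ge a|\cdot|$, so that $L\ge au|x|\ge au$. By enlarging $C$, we may assume that $u\ge3M^2/a$. Then $\ell=L/(3M^2)$ satisfies $\ell\ge|x|\ge1$. For $|w|\le M\ell$ we get $M|x+w|\le2M^2\ell=2L/3$, so $\oP(t(x+w)>L)\le Ce^{-cL}$ by \eqref{eqAtLeast}. Therefore
\[
f_x(u)\le Ce^{-c\ell}+C\ell^{d+1}e^{-cL}\le Ce^{-cL}\le Ce^{-cu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
For $x\ne o$ and $k\ge1$, put
\[
\Delta_k=\frac{t(kx)-t((k-1)x)}{\mu(x)},
\qquad
\delta(x)=\int_1^\infty f_x(u)\,\mathrm{d}u.
\]
Each $\Delta_k$ is $\oP$-integrable by \eqref{eqAtLeast}, and $\oE[(\Delta_k-1)^+]\le\delta(x)$ by the definition of $f_x$. By Lemma~\ref{tailLem} and dominated convergence, $\delta(x)\to0$ as $|x|\to\infty$.

Since $|\Delta_k-1|=2(\Delta_k-1)^++1-\Delta_k$ and the sum of the $\Delta_k$ telescopes,
\[
\frac1n\sum_{k=1}^n\oE|\Delta_k-1|\le2\delta(x)+1-\frac{\oE[t(nx)]}{\mu(nx)}.
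\]
By \eqref{eqShape} and Fatou's lemma, the last fraction has lower limit at least $1$ as $n\to\infty$. Hence
\begin{equation}\label{eqLone}
\lim_{|x|\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\oE|\Delta_k-1|=0.
\end{equation}
The two assertions of the theorem follow from \eqref{eqLone}, because
\[
\oP(\Delta_k<0)\le\oE|\Delta_k-1|
\qquad\text{and}\qquad
\one\{\oE[\Delta_k]<0\}\le\oE|\Delta_k-1|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmTightness}}
Here it suffices to use Lemma~\ref{tailLem}(b) in both directions.

\begin{proof}[Proof of Theorem~\ref{thmTightness}]
For distinct $x,y\in\Zd$ and $u\ge0$,
\[
\oP\big(|t(x)-t(y)|>u\mu(x-y)\big)\le f_{x-y}(u)+f_{y-x}(u)\le Ce^{-cu}.
\]
The norms $\mu$ and $|\cdot|$ are equivalent, so this proves the tail bound and hence tightness. Integrating the tail bound against $pu^{p-1}\,\mathrm{d}u$ gives the bound on moments.
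\end{proof}

\end{document}
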